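\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SX}{\mathcal X}
\newcommand{\SZ}{\mathcal Z}
\newcommand{\SA}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{que}[equation]{Question}

\begin{document}

\title[The degree of $n$-transitivity]{The degree needed for
$n$-transitivity on a real rational surface is quadratic in $n$}
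\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be a compact nonsingular rational real algebraic surface. Huisman
and Mangolte proved that $\Aut(X)$ is $n$-transitive for every $n$. We show
that the automorphisms of degree $O(n^2)$ are already $n$-transitive, and
that this order is optimal for every $X$. The least degree in which an open
set of pairs of $n$-tuples can be matched is $\gamma n^2+O(n)$, for an
explicit constant $\gamma>0$. For the sphere we compute this degree exactly
when $n$ is large.

As an application, the least degree of a complex plane Cremona
transformation that sends $n$ generic points to $n$ generic points is
$n^2/16+O(n)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected nonsingular real algebraic surface that is
rational. Fix a nonsingular projective real surface $\SX$ with $\SX(\R)=X$,
and an ample real divisor class $H$ on $\SX$. An \emph{automorphism} of $X$
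is a real birational self-map $\phi$ of $\SX$ such that $\phi$ and
$\phi^{-1}$ are defined at all real points. Its \emph{degree} is
$$
\deg\phi=\frac{H\cdot\phi^*H}{H^2}.
$$
We write $\Aut(X)$ for the group of automorphisms, and $\Aut_d(X)$ for the
subset of those of degree at most $d$. The basic examples are
\begin{itemize}
\item the sphere $S^2$, where $\SX$ is a quadric in $\P^3$ and $H$ is a
plane section,
\item the projective plane $\P^2(\R)$, where $H$ is a line, and
\item the torus $S^1\times S^1$, where $\SX=\P^1\times\P^1$ and $H$ has
bidegree $(1,1)$.
\end{itemize}
In the first two cases, $\deg\phi$ is the least degree of homogeneous
polynomials defining $\phi$.

Our starting point is the following theorem of Huisman and Mangolte. The
case of the torus is due to Biswas and Huisman \cite{BH07}.

\begin{theo}[\protect{\cite[Theorem~1.4]{HM09}}]\label{thHM}
For every $n$, the action of $\Aut(X)$ on $X$ is $n$-transitive.\qed
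\end{theo}

This has been extended to curvilinear infinitely near points \cite{HM10},
and to geometrically rational surfaces with at most three real components
\cite{BM11}. Koll\'ar and Mangolte proved that $\Aut(X)$ is dense in the
group of diffeomorphisms \cite{KM09}. These statements do not say how
complicated an automorphism has to be in order to move $n$ given points to
$n$ given points.

Let $\delta_X(n)$ be the least $d$ such that $\Aut_d(X)$ is
\emph{$n$-transitive}, i.e., such that any $n$-tuple of distinct points of
$X$ is sent to any other by an element of $\Aut_d(X)$. We say that
$\Aut_d(X)$ is \emph{locally $n$-transitive} if the set
$$
\{(P,\phi(P)) : P\in X^n,\ \phi\in\Aut_d(X)\}
$$
has nonempty interior in $X^n\times X^n$. Let $\delta^\loc_X(n)$ be the
least $d$ with this weaker property.

The proof in \cite{HM09} gives, on inspection,
$\delta_{S^2}(n)\le(2n-1)^2$. In the other direction, the plane Cremona
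transformations of degree $d\ge2$ depend on $4d+6$ parameters \cite{BCM15},
so that a count of dimensions only gives a lower bound that is linear in
$n$. We know of no better lower bound in the literature. We prove that the
true order is $n^2$, for every $X$.

A \emph{conic pencil} on $\SX$ is a pencil whose general member is a
geometrically irreducible rational curve. It is \emph{admissible} if it is
real and has no real base point. For conic pencils $F$ and $G$, let
$F\cdot G$ be the number of intersection points of two general members, away
from the base points. Put
\begin{equation}\label{eqgamma}
\gamma=\frac1{16\,H^2}\,\min\ (H\cdot F)(F\cdot G)(G\cdot\psi^*H),
\end{equation}
where $F$ and $G$ run over pairs of distinct admissible pencils, and $\psi$
runs over $\Aut(X)$. Here $G\cdot\psi^*H$ is the degree of the image by
$\psi$ of a general member of $G$. The minimum is a positive integer. For
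the sphere, the projective plane and the torus, $\gamma$ is equal to $1/4$,
$1/2$ and $1/32$, respectively.

\begin{theo}\label{thmain}
There is a constant $C$, depending only on $\SX$ and $H$, such that for all
$n\ge1$
\begin{enumerate}
\item $\gamma n^2-Cn\le\delta_X(n)\le Cn^2$, and
\item $\gamma n^2-Cn\le\delta^\loc_X(n)\le\gamma n^2+Cn$.
\end{enumerate}
Moreover, for all $(P,Q)\in X^n\times X^n$ outside a set of measure zero,
every automorphism sending $P$ to $Q$ has degree at least $\gamma n^2-Cn$.
\end{theo}

For the sphere the result is more precise.

\begin{theo}\label{thsphere}
One has $\delta_{S^2}(n)\le(n+2)^2$ for all $n$. For all sufficiently
large~$n$,
$$
\delta^\loc_{S^2}(n)=
\Bigl(2\Bigl\lfloor\frac n4\Bigr\rfloor+1\Bigr)
\Bigl(2\Bigl\lfloor\frac{n-10}4\Bigr\rfloor+1\Bigr).
$$
\end{theo}

Here is an outline of the proof. The upper bounds for $\delta_X(n)$ come
from the twisting maps of \cite{HM09}, first on the sphere
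(Section~\ref{sesphere}) and then on any $X$ (Section~\ref{seX}). The main
point is the lower bound, proved in Section~\ref{selower}. If a birational
map sends $n$ generic points to $n$ generic points, then any conic pencil
and its image have at least $n/2-O(1)$ base points between them. When the
degree is $O(n^2)$, three applications of adjunction turn this into the
existence of two distinguished conic pencils. In numerical terms, the map
behaves like a product of two twists along these pencils, each with at least
$n/2-O(1)$ base points. The Hodge index theorem then bounds its degree from
below, and also shows that the two pencils are admissible. In
Section~\ref{selocal} we construct automorphisms that attain the bound, and
in Section~\ref{seexact} we remove the error term for the sphere.

We obtain the leading constant for $\delta^\loc_X(n)$, but only the order of
growth for $\delta_X(n)$. The following is left open.

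\begin{que}
Does $\delta_X(n)/n^2$ converge, and to what limit? For the sphere, all
limit points lie between $1/4$ and $1$.
\end{que}

The lower bound is proved over $\C$. In Section~\ref{secremona} we apply it
to the Cremona group.

\begin{theo}\label{thcremona}
Let $P_1,\dots,P_n,Q_1,\dots,Q_n$ be points of $\C^2$ whose $4n$ coordinates
are algebraically independent over $\Q$. The least degree of a birational
self-map of $\P^2_\C$ sending each $P_i$ to $Q_i$ is $n^2/16+O(n)$.
\end{theo}

\section{$n$-Transitivity of $\Aut_d(S^2)$}\label{sesphere}

Write the points of $S^2\subset\R^3$ as $(x,\zeta)$, with $\zeta=y+iz$. Let
$p\in\C[x]$ have no real zero, and let $\bar p$ be the conjugate polynomial.
The \emph{twist}
$$
\phi_p(x,\zeta)=\Bigl(x,\frac{p(x)}{\bar p(x)}\,\zeta\Bigr)
$$
about the $x$-axis is an automorphism of $S^2$, with inverse $\phi_{\bar p}$
\cite[Lemma~2.1]{HM09}. Writing it with the denominator $p\bar p$ shows that
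$\deg\phi_p\le2\deg p+1$. Twists about the $y$-axis are defined in the same
way.

We interpolate by a recursion that is standard in rational interpolation
(cf.~\cite{BL94}). Let $x_1,\dots,x_j$ be distinct real numbers, and let
$\ell_1,\dots,\ell_j$ be real lines through $0$ in $\C$. Let $e\ge0$ be an
integer of the same parity as $j$. A \emph{basis of defect $e$} for these
data is a pair $p,q\in\C[x]$ such that
\begin{itemize}
\item $p(x_k)$ and $q(x_k)$ belong to $\ell_k$, for all $k$,
\item $\operatorname{Im}(\bar pq)$ is a nonzero constant multiple of
$\prod_k(x-x_k)$, and
\item $\deg p\le(j-e)/2$ and $\deg q\le(j+e)/2$.
\end{itemize}
For $j=0$, the pair $(1,i)$ is a basis of defect $0$.

\begin{lem}\label{leinterp}
Suppose that there is a basis of defect $e$.
\begin{enumerate}
\item Some polynomial of degree at most $(j+e)/2$ has no real zero and takes
a value in $\ell_k$ at $x_k$, for all $k$.
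\item Add a new node $x_{j+1}$ and a line $\ell$. The new data have a basis
of defect $e+1$ or $e-1$. If $e>0$, they have one of defect $e-1$ for all
lines $\ell$ with at most one exception.
\end{enumerate}
\end{lem}

\begin{proof}
At a real $x$ that is not a node, $p(x)$ and $q(x)$ are linearly independent
over $\R$. At a node they do not both vanish, since
$\operatorname{Im}(\bar pq)$ has a simple zero. So $q+cp$ satisfies (1) for
all but finitely many real $c$.

If $p(x_{j+1})\in\ell$, then $(p,(x-x_{j+1})q)$ is a basis of defect $e+1$.
This happens for one line $\ell$ only. Otherwise, choose $c\in\R$ with
$(q-cp)(x_{j+1})\in\ell$. The pair $((x-x_{j+1})p,\,q-cp)$ is a basis of
defect $e-1$ if $e>0$. If $e=0$, exchanging its two members gives a basis of
defect $1$.
\end{proof}

\begin{theo}\label{ths2}
One has $\delta_{S^2}(n)\le(n+2)^2$.
\end{theo}

\begin{proof}
Let $P$ and $Q$ be $n$-tuples of distinct points. Composition with a linear
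automorphism of the quadric does not change degrees. As in
\cite[Theorem~2.3]{HM09}, we may therefore suppose that all $2n$ points lie
in the cap $x^2+y^2<1/4$, $z>0$, that the $x$-coordinates $x_j$ of the $P_j$
are distinct, and that the $y$-coordinates $y_j$ of the $Q_j$ are distinct.
Put
$$
R_j^\pm=\Bigl(x_j,\ y_j,\ \pm\sqrt{1-x_j^2-y_j^2}\Bigr).
$$
A twist $\phi_p$ about the $x$-axis sends $P_j$ to $R_j^\pm$ if and only if
$p(x_j)$ lies on a certain real line $\ell_j^\pm$, and
$\ell_j^+\ne\ell_j^-$. The same holds for twists about the $y$-axis that
send $Q_j$ to $R_j^\pm$.

We choose the signs one after the other, keeping bases of defects $e$ and
$e'$ for the two interpolation problems. If $e=e'=0$, either sign leads to
$e=e'=1$. Otherwise, by Lemma~\ref{leinterp}, one of the signs lowers a
positive defect, and then $e+e'$ does not increase. So $e+e'\le2$ at the
end. We obtain two twists, of degrees at most $n+e+1$ and $n+e'+1$, that
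send $P$ and $Q$ to the same $n$-tuple. The first one followed by the
inverse of the second has degree at most $(n+e+1)(n+e'+1)\le(n+2)^2$.
\end{proof}

\section{$n$-Transitivity of $\Aut_d(X)$}\label{seX}

From now on we use the Picard--Manin lattice (see \cite[Section~4]{Ca18}).
It is the direct limit of the Picard groups of all iterated blow-ups of
$\SX_\C$:
$$
\SZ=\Pic(\SX_\C)\oplus\bigoplus_p\Z e_p .
$$
The sum is orthogonal, $p$ runs over all proper and infinitely near points,
$e_p$ is the total exceptional class, and $e_p^2=-1$. Every nonsingular
projective model of $\SX_\C$ gives such a decomposition. The intersection
form has signature $(1,\infty)$. Birational maps act on $\SZ$ by isometries
that preserve nef classes, effective classes, and the intersection number
with the canonical class $K$.

We write $D\le D'$ if $D'-D$ has nonnegative intersection with every nef
class. The \emph{base points} of a nef class $D$ on a given model are the
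points $p$ with $D\cdot e_p>0$. If $D_0$ is the direct image of $D$ on that
model, then $D\le D_0$.

If $H'\in\SZ$ is nef and big, then $H\le kH'$ and $H'\le kH$ for some $k$.
Hence $H\cdot\phi^*H$ and $H'\cdot\phi^*H'$ agree up to a factor of at most
$k^2$. So, up to bounded factors, the degree does not depend on $\SX$ and
$H$, and is the ordinary degree of the plane Cremona transformation induced
by $\phi$ through a fixed birational map to $\P^2$. In particular,
$\deg(\phi\psi)=O(\deg\phi\,\deg\psi)$.

\begin{lem}\label{lemove}
Let $X$ be the blow-up of $S^2$ at distinct points $R_1,\dots,R_m$, and let
$E\subset X$ be the union of the exceptional curves. There is a number $d_0$
such that every finite subset of $X$ is moved off $E$ by an element of
$\Aut_{d_0}(X)$.
\end{lem}

\begin{proof}
Let $h$ be a nonzero real polynomial that vanishes at the $x$- and
$y$-coordinates of all $R_k$. For $t\in\R^2$, compose the twists about the
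$x$- and $y$-axes given by $1+it_1h$ and $1+it_2h$. They fix the $R_k$, so
we get an analytic family $\tau_t\in\Aut(X)$ of bounded degree, with
$\tau_0=\mathrm{id}$. For a general $P\in X$, the map $t\mapsto\tau_t(P)$ is
a submersion at $t=0$.

By Theorem~\ref{thHM}, each point of $X$ has a neighborhood on which some
conjugate of this family has the same property. By compactness, the product
of finitely many conjugates, with independent parameters, is an analytic
family $\Phi_t$, $t\in\R^N$, of bounded degree such that $t\mapsto\Phi_t(P)$
is a submersion at $0$ for every $P\in X$. The set of $t$ with
$\Phi_t(P)\in E$ is then a proper analytic subset of $\R^N$. Finitely many
such sets do not cover $\R^N$.
\end{proof}

\begin{theo}\label{thupper}
One has $\delta_X(n)=O(n^2)$.
\end{theo}

\begin{proof}
By \cite[Corollary~3.2]{HM09}, we may suppose that $X$ is the torus or is as
in Lemma~\ref{lemove}. Let $P$ and $Q$ be $n$-tuples of distinct points.

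In the second case, at the cost of a bounded factor in the degree, we may
suppose that no $P_j$ or $Q_j$ lies on $E$. By Theorem~\ref{ths2}, some
automorphism of $S^2$ of degree at most $(n+m+2)^2$ fixes the $R_k$ and
sends $P$ to $Q$. It lifts to $X$.

Now let $X=S^1\times S^1\subset\C^2$. The maps
$(z,w)\mapsto(\alpha(w)z,w)$, with $\alpha\in\Aut(S^1)\cong\PGL_2(\R)$, have
bounded degree, and a general one makes the first coordinates of the $P_j$
distinct. Similarly, we may suppose that the second coordinates of the $Q_j$
are distinct. Let $R_j$ have the first coordinate of $P_j$ and the second
coordinate of $Q_j$. Choose a coordinate $x$ on the first factor
$S^1\cong\P^1(\R)$ that is finite at the $P_j$. By Lemma~\ref{leinterp}, an
automorphism $(x,w)\mapsto(x,wp(x)/\bar p(x))$ with $\deg p\le n$ sends $P$
to $R$. It has degree $O(n)$. In the same way, an automorphism of degree
$O(n)$ sends $R$ to $Q$.
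\end{proof}

This description of $X$ also shows that there are two distinct admissible
pencils, so that (\ref{eqgamma}) makes sense. One can take the two
projections of the torus, or the functions $x$ and $y$ on a blow-up of
$S^2$.

\section{A lower bound for the degree}\label{selower}

We work over $\C$ until Corollary~\ref{coreal}. We identify a conic pencil
with the class $F\in\SZ$ of a fiber of the morphism to $\P^1$ that it
defines on a blow-up. The pencil is the complete linear system of $F$. One
has $F^2=0$ and $K\cdot F=-2$, and $F\cdot G\ge1$ for distinct conic
pencils.

A \emph{plane model} is the pull-back $L\in\SZ$ of a line by a birational
map to $\P^2$. Let $b_L(D)$ be the number of base points of a nef class $D$
on that plane. If $L$ and $M$ are plane models, the minimal surface that
dominates both has Picard number $1+b_L(M)=1+b_M(L)$. Blowing up on it the
remaining base points of $D$, one gets the first of the inequalities
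\begin{equation}\label{eqb}
b_L(D)\le b_L(M)+b_M(D),\qquad b_L(F)\le3\,L\cdot F .
\end{equation}
The second holds for conic pencils $F$, whose multiplicities add up to
$3L\cdot F-2$.

Fix a birational map $\theta$ from $\SX_\C$ to $\P^2$. A pair $(P,Q)$ of
$n$-tuples is \emph{generic} if $\theta$ is a local isomorphism at the $2n$
points, and the $4n$ affine coordinates of their images are algebraically
independent over $\Q$. Since $X$ is Zariski dense in $\SX_\C$, almost all
pairs in $X^n\times X^n$ are generic.

\begin{lem}\label{lecount}
Let $\phi$ be a birational self-map of $\SX_\C$ sending $P$ to $Q$, where
$(P,Q)$ is generic. Let $L$ be the plane model given by $\theta$, and put
$L'=\phi^*L$. Then $b_L(L')\ge n-4$, and every conic pencil $F$ satisfies
$$
b_L(F)+b_{L'}(F)\ge(n-3)/2 .
$$
\end{lem}

\begin{proof}
We may suppose that $\SX_\C=\P^2$. A sequence of $r$ blow-ups of $\P^2$ is
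defined over an algebraically closed subfield of $\C$ of transcendence
degree at most $2r$, and so are all complete linear systems on the resulting
surface. If $r=b_L(L')$, it follows that $\phi$ is defined over a field of
transcendence degree at most $2r+\dim\PGL_3$. Since $Q=\phi(P)$, we get
$4n\le2r+8+2n$.

Put $b=b_L(F)+b_{L'}(F)$. The pencil $F$ and its image by $\phi$ are given
by rational functions $\pi$ and $\pi'$, defined over a field of
transcendence degree at most $2b$. One has $\pi=g\circ\pi'\circ\phi$ for
some $g\in\PGL_2(\C)$. Clearing denominators, we find a nonzero polynomial
in four variables, over a field of transcendence degree at most $2b+3$, that
vanishes at each $(P_i,Q_i)$. Hence $4n\le2b+3+3n$.
\end{proof}

The next lemma uses termination of adjunction, the classical tool behind the
Noether--Castelnuovo theorem. Decompositions of Cremona transformations into
maps that preserve a pencil are studied, with a different aim, in
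\cite{BF19}.

\begin{lem}\label{leadj}
Let $L$ and $L'$ be any two plane models, and put $r=b_L(L')$. There are
real numbers $\nu\ge\mu>0$, a conic pencil $F$ and a plane model $M$ such
that
\begin{gather*}
r\le9\nu,\qquad \nu\min(\mu,r-22)\le16\,L\cdot L',\\
F\cdot(L+L')\le3\mu,\qquad M\cdot(L+L')\le6\nu .
\end{gather*}
\end{lem}

\begin{proof}
Let $S$ be the minimal surface dominating the two planes, and put $D=L+L'$.
This class is nef and big, $K_S\cdot D=-6$, and $D^2\le4\,L\cdot L'$. By
minimality, $D$ is positive on every $(-1)$-curve of $S$. Let $\mu>0$ be the
largest number for which $D+\mu K_S$ is pseudo-effective.

Contract, as long as possible, a $(-1)$-curve on which the direct image of
$D$ has degree at most $\mu$. We reach a surface $S_0$, with canonical class
$K_0$, on which $D$ has a nef direct image $D_0$. Let $e_1,\dots,e_N$ be the
total exceptional classes of $S\to S_0$, and put $m_i=D\cdot e_i$. Each
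$e_i$ contains a $(-1)$-curve of $S$, so $1\le m_i\le\mu$. For all $t$,
$$
D+tK_S=D_0+tK_0+\sum(t-m_i)e_i .
$$

Let $\mu<t<\lfloor\mu\rfloor+1$. Then $D_0+tK_0$ is not pseudo-effective,
hence not nef, but it is positive on all $(-1)$-curves of $S_0$. By the cone
theorem and the classification of extremal rays on surfaces
\cite[Theorems~1.24 and~1.28]{KoMo98}, $S_0$ is $\P^2$ or a Hirzebruch
surface, and $D_0+tK_0$ is negative on a line or on a fiber $F$ of a ruling,
respectively. Let $t$ tend to $\mu$. As $D_0+\mu K_0$ is pseudo-effective,
it is $0$ in the first case, and it is $\lambda F$ with $\lambda\ge0$ in the
second. In the first case, put $\lambda=0$ and let $F$ be a pencil of lines
of $S_0$. In both cases $F\cdot D\le3\mu$, $N\ge r-1$, and
$$
D+\mu K_S=\lambda F+\sum(\mu-m_i)e_i .
$$
Put $\nu=\mu+\lambda$. Intersecting with $K_S$ and with $D$ gives
$$
\sum m_i=\mu K_0^2+2\lambda-6,\qquad
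D^2=6\mu+2\lambda\mu+\sum m_i(\mu-m_i).
$$
Since $K_0^2\le9$, the first equality gives $r\le9\nu$.

If $\lambda\ge\mu$, the second equality gives $D^2\ge\mu\nu$. If
$\lambda<\mu$, then $\sum m_i<11\mu$, so at most $21$ of the $m_i$ are
$\ge\mu/2$. Each of the others satisfies $m_i(\mu-m_i)\ge\mu/2\ge\nu/4$.
Hence $D^2\ge\nu(r-22)/4$. In either case
$\nu\min(\mu,r-22)\le4D^2\le16\,L\cdot L'$.

It remains to find $M$. If $S_0=\P^2$, take the class of a line. Otherwise,
let $\sigma$ be a section of the ruling with $\sigma^2=-k\le0$. The members
of $|\sigma+(k+1)F|$ through $k+1$ general points define a plane model $M$,
with $M\cdot D=\mu(k+4)+\lambda$. Since
$0\le D_0\cdot\sigma=\mu(2-k)+\lambda$, we have $M\cdot D\le6\mu+2\lambda$.
\end{proof}

We need two computations in $\SZ$.

\begin{lem}\label{lemult}
Fix a plane model $L$ and a nef and big class $A$. Let $F$ and $G$ be
distinct conic pencils, with $L\cdot F$ and $F\cdot G$ at most $k$. Then
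$$
A\cdot G=\tfrac12\,(A\cdot F)(F\cdot G)\,b_L(G)+O(1),
$$
where the error is bounded in terms of $L$, $A$ and $k$.
\end{lem}

\begin{proof}
Put $x=A\cdot F$ and $s=F\cdot G$. These are bounded positive integers. Let
$Y$ be the blow-up of the plane at the base points of $A$ and of $F$. Its
Picard number is bounded, by (\ref{eqb}). Contract curves in the fibers of
$F$ to reach a Hirzebruch surface, and let $\eps_i$ be the total exceptional
classes of this contraction. Together with $F$, they span the orthogonal
complement of $F$ in $\Pic(Y)$.

Let $e_1,\dots,e_N$ be the classes of the base points of $G$ on $Y$, and put
$m_j=G\cdot e_j$. Then $N=b_L(G)+O(1)$, and there are rational numbers $t$
and $u_i$ with
$$
G-\frac sx\,A=tF-\sum u_i\eps_i-\sum m_je_j .
$$
The classes $\eps_i$, $F-\eps_i$ and $F-e_j$ are effective, so $|u_i|\le s$
and $1\le m_j\le s$. Intersecting with $A$, $K$ and $G$, in turn, gives
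$$
A\cdot G=tx+O(1),\qquad\sum m_j=2t+O(1),\qquad\sum m_j^2=2ts+O(1).
$$
Therefore $0\le\sum(s-m_j)\le\sum m_j(s-m_j)=O(1)$. It follows that
$Ns=2t+O(1)$, and that $A\cdot G=xsN/2+O(1)$.
\end{proof}

\begin{lem}\label{lehodge}
Let $A,B,F,G\in\SZ$ satisfy $A^2,B^2\ge0$, $F^2=G^2=0$ and $s=F\cdot G>0$.
Suppose that $A$ and $B$ have nonnegative intersection with $F$ and $G$.
Then
$$
\Bigl|\sqrt{s\,A\cdot B}-\sqrt{(A\cdot G)(B\cdot F)}\Bigr|
\le\sqrt{(A\cdot F)(B\cdot G)} .
$$
\end{lem}

\begin{proof}
Let $u$ and $v$ be the second and the third square root. Let $A_0$ and $B_0$
be the components of $A$ and $B$ orthogonal to $F$ and $G$. Then
$s\,A\cdot B=u^2+v^2+s\,A_0\cdot B_0$. Moreover
$-sA_0^2\le2(A\cdot F)(A\cdot G)$, and similarly for $B$. The form is
negative definite on the orthogonal complement of $F$ and $G$, so
$|s\,A_0\cdot B_0|\le2uv$. Thus $(u-v)^2\le s\,A\cdot B\le(u+v)^2$.
\end{proof}

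\begin{prop}\label{prstructure}
Fix a constant $C_0$, and let $n$ be sufficiently large. Let $\phi$ be a
birational self-map of $\SX_\C$, of degree at most $C_0n^2$, that sends $P$
to $Q$ for a generic pair of $n$-tuples. Put $A=H$ and $B=\phi^*H$. Then
there are distinct conic pencils $F$ and $G$ such that
\begin{enumerate}
\item $x=A\cdot F$, $s=F\cdot G$ and $y=G\cdot B$ are $O(1)$,
\item $A\cdot B\ge xsy\,n^2/16-O(n)$, and
\item every isometry of $\SZ$ that fixes $A$ and $B$ fixes $F$ and $G$.
\end{enumerate}
All implied constants, and the bound on $n$, depend only on $\SX$, $H$,
$\theta$ and $C_0$.
\end{prop}

\begin{proof}
Let $L$ and $L'$ be as in Lemma~\ref{lecount}. Then $L\cdot L'=O(n^2)$.
Apply Lemma~\ref{leadj} to $L$ and $L'$. By Lemma~\ref{lecount} and
(\ref{eqb}), we have $r\ge n-4$ and $9\mu\ge(n-3)/2$. Hence $\nu=O(n)$, and
we obtain a plane model $M$ with
$$
L\cdot M=O(n),\qquad M\cdot L'=O(n).
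$$

Since $b_L(M)+b_M(L')\ge n-4$, we may suppose, by the symmetry between
$\phi$ and $\phi^{-1}$, that $b_L(M)\ge n/2-2$. Apply Lemma~\ref{leadj} to
$L$ and $M$. This time $9\nu\ge r\ge n/2-2$ and $\nu\min(\mu,r-22)=O(n)$, so
that $\mu=O(1)$ for large $n$. We obtain a conic pencil $F$ with $F\cdot L$
and $F\cdot M$ bounded. Lemma~\ref{lecount} and (\ref{eqb}) give
$$
b_{L'}(F)\ge n/2-O(1),\qquad b_{L'}(M)\ge b_{L'}(F)-b_M(F)\ge n/2-O(1).
$$
The same argument therefore applies to $L'$ and $M$. It gives a conic pencil
$G$ with $G\cdot L'$ and $G\cdot M$ bounded, and with $b_L(G)\ge n/2-O(1)$.
As $b_L(F)$ is bounded, $F\ne G$. Now $F\cdot G\le(F\cdot M)(G\cdot M)$, and
$A\le kL$ and $B\le kL'$ for a fixed $k$. This proves (1).

Lemma~\ref{lemult}, applied on the source and on the target of $\phi$, gives
\begin{equation}\label{eqAG}
A\cdot G\ge xsn/4-O(1),\qquad B\cdot F\ge ysn/4-O(1).
\end{equation}
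By Lemma~\ref{lehodge},
\begin{equation}\label{eqAB}
\sqrt{s\,A\cdot B}=\sqrt{(A\cdot G)(B\cdot F)}+O(1),
\end{equation}
and (2) follows.

Since $A\cdot B=O(n^2)$, relations (\ref{eqAG}) and (\ref{eqAB}) also show
that $A\cdot G$ and $B\cdot F$ are $O(n)$. Suppose that an isometry fixing
$A$ and $B$ sends $F$ to $F'\ne F$. The classes $F$ and $F'$ are isotropic
and have the same positive intersection with $A$. They are not proportional,
so $F\cdot F'\ge1$ by the Hodge index theorem. Lemma~\ref{lehodge}, applied
to $F$ and $F'$, gives
$$
A\cdot B\le4(A\cdot F)(B\cdot F)=O(n).
$$
This contradicts (2) for large $n$. The argument for $G$ is the same.
\end{proof}

We return to the real surface $X$.

\begin{cor}\label{coreal}
In Proposition~\ref{prstructure}, every base point of $F$ or $G$ on $\SX_\C$
is a base point of $B$. If $\phi\in\Aut(X)$, then $F$ and $G$ are
admissible.
\end{cor}

\begin{proof}
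Suppose that $B\cdot e_p=0$, and let $q$ be a general point of $\SX_\C$. The
isometry of $\SZ$ that exchanges $e_p$ and $e_q$, and fixes the other
summands, fixes $A$ and $B$. Hence $F\cdot e_p=F\cdot e_q=0$, and likewise
for $G$.

If $\phi\in\Aut(X)$, then $B$ has no real base point, and so neither have
$F$ and $G$. Complex conjugation is an isometry of $\SZ$ fixing $A$ and $B$,
so it fixes $F$ and $G$. As $X$ is nonempty, these pencils are given by real
rational functions.
\end{proof}

\begin{theo}\label{thlower}
If $(P,Q)\in X^n\times X^n$ is generic, then every $\phi\in\Aut(X)$ sending
$P$ to $Q$ has degree at least $\gamma n^2-O(n)$.
\end{theo}

\begin{proof}
We may suppose that $n$ is large and that $\deg\phi\le\gamma n^2$. Apply
Proposition~\ref{prstructure}. By Corollary~\ref{coreal}, the triple
$(F,G,\phi)$ is one of those occurring in (\ref{eqgamma}). So
$xsy\ge16\gamma H^2$, and we conclude by
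Proposition~\ref{prstructure}(2).
\end{proof}

\section{Local $n$-transitivity of $\Aut_d(X)$}\label{selocal}

Consider a family of automorphisms $J_m$ of $X$, depending rationally on a
parameter $m$ in a Euclidean open subset of a real algebraic manifold. Its
\emph{variation space} at a given parameter is the complex vector space
spanned by the rational vector fields $(dJ_m)^{-1}(\partial J_m/\partial m_k)$
on $\SX_\C$, where the $m_k$ are local coordinates.

\begin{lem}\label{lesubm}
Let $V$ and $V'$ be variation spaces of two families $J_m$ and $J'_{m'}$.
Suppose that the evaluation map $V+V'\to\bigoplus_iT_{R_i}\SX_\C$ is
surjective for general points $R_1,\dots,R_n$. Then the set of pairs
$(P,J'_{m'}J_m^{-1}(P))$ has nonempty interior in $X^n\times X^n$.
\end{lem}

\begin{proof}
We may take $R\in X^n$, since $X$ is Zariski dense. Up to isomorphisms, the
complexified differential of $(R,m,m')\mapsto(J_m(R),J'_{m'}(R))$ is
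$(\xi,v,v')\mapsto(\xi+v(R),\xi+v'(R))$. It is surjective.
\end{proof}

We will use the following observation more than once. If the elements of a
vector space $U$ of rational vector fields are all tangent to one foliation,
then vanishing at $j$ general points imposes exactly $\min(j,\dim U)$
conditions on $U$.

A twist acts on each circle of a pencil by a rotation. To attain the lower
bound we need all projective transformations of the fibers. For the sphere,
such automorphisms are studied in \cite{Ro16}.

\begin{lem}\label{lefamily}
Let $F$ be an admissible pencil. For each integer $a\ge0$ there is a family
of automorphisms $J_m$ of $X$, preserving each fiber of $F$, such that
\begin{enumerate}
\item its variation space at a general parameter has dimension at least
$4a+3$, and
\item for fixed nef classes $D$ and $D'$, uniformly in $a$ and $m$,
$$
D\cdot J_m^*D'\le a\,(D\cdot F)(D'\cdot F)+O(1).
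$$
\end{enumerate}
\end{lem}

\begin{proof}
Blowing up the base points of $F$ gives a real morphism $Y\to\P^1$ with
$Y(\R)=X$. Its generic fiber is a conic over $\R(t)$. We identify it with
the conic of pure quaternions of norm zero in a quaternion algebra $\SA$
over $\R(t)$, with basis $1,\mathbf i,\mathbf j,\mathbf{ij}$ and with
$\mathbf i^2,\mathbf j^2\in\R[t]$. Conjugation by $M\in\SA^*$ defines a real
birational self-map of $Y$ over $\P^1$.

There is a finite set $\Sigma\subset\P^1(\R)$, containing $\infty$, such
that the identification extends over all other real points of $\P^1$. Over
such a point, $M$ acts biregularly as soon as its coordinates are regular
and its norm is nonzero.

We claim that $M$ acts biregularly over $\sigma\in\Sigma$ if $M-1$ vanishes
at $\sigma$ to a sufficiently high fixed order. Contract curves in the
fibers, over $\R$, to obtain a conic bundle $Y_0$. Near $\sigma$, it is a
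family of conics in $\P^2$, and $M$ acts by the matrix
$g\operatorname{Ad}(M)g^{-1}$, for a fixed $g\in\mathrm{GL}_3(\R(t))$. This
matrix is congruent to the identity to high order. So it defines an
automorphism of $Y_0$ near the fiber, which is the identity on an
infinitesimal neighborhood of high order of that fiber. Now $Y$ is, near the
fiber, the blow-up of $Y_0$ along an ideal containing a fixed power of the
equation of the fiber. This ideal is preserved, and the claim follows.

Fix a nonzero $h\in\R[t]$ that vanishes to that order at the finite points
of $\Sigma$, and then a large integer $k$. Let $m$ run over the quaternions
whose four coordinates are real polynomials of degree at most $a$, and put
$$
M=1+\frac{h(t)}{(1+t^2)^{\lceil a/2\rceil+k}}\;m .
$$
For $k$ large, independently of $a$, the element $M-1$ vanishes to the
required order at $\infty$, and the norm of $M$ tends to $1$ uniformly on
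$\R$ as $m$ tends to $0$. So, for small $m$, the element $M$ defines an
automorphism $J_m$ of $X$.

A variation $\dot M$ of $M$ gives the zero vector field only if $\dot M=cM$
for some rational function $c$. For general $m$, its three pure coordinates
are coprime and of degree exactly $a$. Comparing pure parts shows that $c$
is then constant. As $m$ has $4a+4$ parameters, this proves (1).

Fix an isomorphism of $\SA\otimes_\R\C$ with the algebra of $2\times2$
matrices over $\C(t)$. It identifies $\SX_\C$ birationally with
$\P^1\times\P^1$, with rulings $F$ and $T$. The map $J_m$ acts on the fibers
of $F$ by a matrix of polynomials of degree at most $a+O(1)$. Hence
$T\cdot J_m^*T\le a+O(1)$, while $J_m^*F=F$. Since
$D\le(D\cdot F)T+(D\cdot T)F$, and similarly for $D'$, we get (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmain}]
Generic pairs have full measure, and
$\delta_X^\loc(n)\le\delta_X(n)$. By Theorems~\ref{thupper}
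and~\ref{thlower}, only the upper bound in (2) remains to be proved.

Let $(F,G,\psi)$ realize the minimum in (\ref{eqgamma}), and put
$x=H\cdot F$, $s=F\cdot G$ and $y=G\cdot\psi^*H$. Let $J$ and $J'$ run over
the families of Lemma~\ref{lefamily} for $F$ and $G$, with
$a=\lfloor n/4\rfloor$. Since $4a+3\ge n$, the two variation spaces contain
fields with arbitrary values at $n$ general points, tangent to $F$ and to
$G$ respectively. The two pencils are transverse at these points. By
Lemma~\ref{lesubm}, the automorphisms $\phi=\psi J'J^{-1}$ match an open set
of pairs of $n$-tuples.

Put $A=J^*H$ and $B=J'^*\psi^*H$, so that $H\cdot\phi^*H=A\cdot B$. We have
$$
A\cdot F=x,\quad B\cdot G=y,\quad A\cdot G\le axs+O(1),\quad
B\cdot F\le ays+O(1).
$$
Lemma~\ref{lehodge} gives $A\cdot B\le a^2xsy+O(n)$. Hence
$\deg\phi\le\gamma n^2+O(n)$.
\end{proof}

Let us compute $\gamma$ in the three basic examples. On the torus, the two
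rulings show that the minimum in (\ref{eqgamma}) is $1$, so $\gamma=1/32$.
On the sphere and on the plane, an admissible pencil has a class
$gH-\sum m_j(e_j+\bar e_j)$, the sum being over pairs of conjugate points.
On the sphere $H^2=2$. On the plane $3g-2\sum m_j=2$, so $g$ is even.
Automorphisms preserve admissibility, so in both cases the three factors in
(\ref{eqgamma}) are even, and the minimum is at least $8$. On the sphere,
this value is attained by the pencils $x$ and $y$. On the plane, it is
attained by two pencils of conics, each through two conjugate pairs of
points, with one pair in common. Thus $\gamma=1/4$ and $\gamma=1/2$,
respectively.

\section{Local $n$-transitivity of $\Aut_d(S^2)$}\label{seexact}

In this section $\SX$ is the quadric, $\theta$ is the stereographic
projection, and
$$
a_0=\Bigl\lfloor\frac{n-10}4\Bigr\rfloor,\qquad
b_0=\Bigl\lfloor\frac n4\Bigr\rfloor,\qquad d_0=(2a_0+1)(2b_0+1).
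$$
Considering $n$ modulo $4$, one checks that
\begin{equation}\label{eqab}
a_0=\Bigl\lceil\frac{n-13}4\Bigr\rceil
\qquad\text{and}\qquad
a_0+b_0=\Bigl\lceil\frac{n-7}2\Bigr\rceil .
\end{equation}

\begin{prop}\label{prexactlow}
Let $n$ be sufficiently large, and let $(P,Q)$ be a generic pair of
$n$-tuples of points of $S^2$. Every $\phi\in\Aut(S^2)$ sending $P$ to $Q$
has degree at least $d_0$.
\end{prop}

\begin{proof}
We may suppose that $\deg\phi\le d_0$. Let $A$, $B$, $F$ and $G$ be as in
Proposition~\ref{prstructure}. Since $A\cdot B\le n^2/2+O(n)$, we have
$xsy\le8$ for large $n$. The three factors are even, so $x=s=y=2$.

Let $r$ be the number of base points of $\phi$, and let $S$ be the surface
obtained by blowing them up. They form $r/2$ conjugate pairs, with classes
$u_j=e_j+\bar e_j$. By Corollary~\ref{coreal}, $F$ and $G$ are combinations
of $A$ and the $u_j$. From $A\cdot F=2$ and $F^2=0$ we get $F=A-u_0$, say.
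Write $G=gA-\sum m_ju_j$. The equalities $F\cdot G=2$, $K\cdot G=-2$ and
$G^2=0$ give
$$
m_0=g-1,\qquad\sum_{j\ne0}m_j=g,\qquad\sum_{j\ne0}m_j^2=2g-1 .
$$
For $j\ne0$ the class $F-e_j$ is effective, so $0\le m_j\le2$. Therefore,
for some integer $a$ and a suitable numbering,
$$
G=(2a+1)A-2au_0-2(u_1+\dots+u_a)-u_{a+1}.
$$
In particular $A\cdot G=4a+2$. The same description holds on the target of
$\phi$, with $F$ and $G$ exchanged, and gives $B\cdot F=4b+2$ for some
integer $b$.

We first estimate the degree. Since $K_S=-2A+\sum u_j$, we have
$$
K_S+F+G=\sum_{j=1}^a\bigl((F-e_j)+(F-\bar e_j)\bigr)
+\sum_{j>a+1}(e_j+\bar e_j).
$$
This is a sum of $r-4$ pairwise orthogonal classes $\eps$ of square $-1$,
all orthogonal to $F$ and $G$. The first $2a$ satisfy $A\cdot\eps=2$. The
others satisfy $A\cdot\eps=0$ and $B\cdot\eps>0$. Working on the target
gives a second such decomposition. In a negative definite lattice, two
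vectors of square $-1$ are orthogonal or equal up to sign, so the two
decompositions have the same terms. Hence $B\cdot\eps=2$ for $2b$ of the
terms, and $B\cdot\eps=0$ for the others. Let $\tau$ be the number of terms
with $A\cdot\eps=B\cdot\eps=2$. Then
$$
r-4=2a+2b-\tau ,
$$
and $\tau$ is even. Let $A_0$ and $B_0$ be the components of $A$ and $B$
orthogonal to $F$, $G$ and all the $\eps$. Then $A_0^2=2-(8a+4)+8a=-2$, and
likewise $B_0^2=-2$. So $A_0\cdot B_0\ge-2$, and
$$
A\cdot B=2(2a+1)(2b+1)+2-4\tau+A_0\cdot B_0
$$
yields
\begin{equation}\label{eqdeg}
\deg\phi\ge(2a+1)(2b+1)-2\tau .
\end{equation}

Next we count parameters as in Lemma~\ref{lecount}, but on the quadric. Its
automorphism group has dimension $6$, so $2n\le2r+6$. By (\ref{eqab}), this
gives $a+b-\tau/2\ge a_0+b_0$.

The pencil $G$ has at most $2a+4$ base points on the source, and $2$ on the
target. Let $k$ be an algebraically closed field of definition of these
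points, of transcendence degree at most $4a+12$. Write
$\pi=\eta\circ\pi'\circ\phi$, where $\pi$ and $\pi'$ are functions over $k$
that define the pencil and its image, and $\eta\in\PGL_2(\C)$. On the
target, the pencil is cut out by the planes through a real line disjoint
from $S^2$. Two of these planes are tangent to $S^2$, and give two singular
real fibers with exactly one real point each. The corresponding fibers of
$\pi$, on the blow-up of its base points, also have exactly one real point,
so they are singular too. Singular fibers lie over points of $\P^1(k)$. Thus
$\eta$ sends two points of $\P^1(k)$ to points of $\P^1(k)$, and is defined
over an extension of $k$ of transcendence degree at most $1$. It follows
that $n\le4a+13$, i.e., $a\ge a_0$. By symmetry $b\ge a_0$.

Since $(a-a_0)(b-a_0)\ge0$ and $a_0\ge1$, we get
$$
(2a+1)(2b+1)\ge(2a_0+1)\bigl(2(a+b-a_0)+1\bigr)\ge d_0+2\tau ,
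$$
and we conclude by (\ref{eqdeg}).
\end{proof}

For the converse we have to use every available parameter. The following
criterion, in the spirit of Terracini's arguments on defective varieties,
makes this possible.

\begin{lem}\label{lerank}
Let $W$ be a finite-dimensional space of rational vector fields on a complex
algebraic surface. Suppose that $\dim W\ge2n$, and that
$\dim\omega(W)\ge n$ for every nonzero rational $1$-form $\omega$. Then
evaluation of $W$ at $n$ general points is surjective.
\end{lem}

\begin{proof}
We work on an open set where all fields of $W$ are regular. Let $j$ be
maximal such that the open set $\Omega$ of $j$-tuples with surjective
evaluation is nonempty. Suppose that $j<n$. For $R\in\Omega$, the space
$W(R)$ of fields vanishing at $R$ has dimension $\dim W-2j\ge2$. By
maximality of $j$, its values at any point span at most a line. So $W(R)$ is
annihilated by a nonzero rational $1$-form $\omega_R$, unique up to a
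rational factor.

If $R,R'\in\Omega$ differ in one entry, then $W(R)\cap W(R')$ has
codimension at most $1$ in $W(R)$. It is nonzero, so $\omega_R$ and
$\omega_{R'}$ are proportional. Any two elements of $\Omega$ are joined by a
chain of such steps, passing through a general third one. Hence a single
form $\omega$ serves for all $R$. Let $U$ be its kernel in $W$. A general
$R$ cuts out the nonzero subspace $W(R)$ of $U$, so it imposes exactly $j$
conditions on $U$. Thus $\dim U=\dim W-j$ and $\dim\omega(W)=j<n$, a
contradiction.
\end{proof}

\begin{prop}\label{prexactup}
For $n\ge21$, the set $\Aut_{d_0}(S^2)$ is locally $n$-transitive.
\end{prop}

\begin{proof}
View $S^2$ as the Riemann sphere with coordinate $z$. Then
$\SX_\C=\P^1\times\P^1$ has coordinates $(z,w)$, with $w=\bar z$ on $S^2$.
Put $t=zw$. Let $\g$ be the $6$-dimensional space of regular vector fields
on $\SX_\C$. It is the complexified Lie algebra of the M\"obius group.

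Let $a\ge1$, and let $\alpha,\beta\in\C[t]$ satisfy $\deg\alpha=a$,
$\deg\beta\le a-1$, and $\Delta=\alpha\bar\alpha-t\beta\bar\beta>0$ on
$[0,\infty)$. These conditions define a nonempty open subset of
$\R^{4a+2}$. Define $J(z,w)=(z',w')$ by
$$
z'=z\,\frac{\alpha+\beta w}{\bar\alpha+\bar\beta z}
=\frac{\alpha z+t\beta}{\bar\beta z+\bar\alpha},\qquad w'=\frac t{z'} .
$$
This map is regular on $S^2$. At $z=\infty$, one sees this by dividing
$\alpha+\beta w$ and its conjugate by $t^a$. The inverse corresponds to
$(\bar\alpha,-\beta)$. So $J$ is an automorphism of $S^2$, of degree at most
$2a+1$, that preserves $t$.

Take $(\alpha,\beta)$ general. As in Lemma~\ref{lefamily}, the variation
space $V_0$ of this family has dimension $4a+1$. Composing on both sides
with M\"obius transformations gives a larger family of the same degree,
whose variation space at $J$ is $V=V_0+\g+J^*\g$. The space $dt(V)$ is
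spanned by
$$
t,\ z,\ w,\ tz,\ tw,\ z',\ w',\ tz',\ tw' .
$$
These nine functions are linearly independent, as one sees from their poles
along $\bar\alpha+\bar\beta z=0$ and $\alpha+\beta w=0$. Since $dt(V_0)=0$,
$$
\dim dt(V)=9\qquad\text{and}\qquad\dim V\ge4a+10 .
$$

The Jacobian of $J$ is $\Delta/((\alpha+\beta w)(\bar\alpha+\bar\beta z))$.
So its ramification divisor, which has bidegree $(4a,4a)$, is given by
$$
\Delta(t)\,(\alpha+\beta w)(\bar\alpha+\bar\beta z)=0 .
$$
It is reduced, and consists of $2a$ smooth fibers and two sections of $t$,
all contracted by $J$. At a general point of such a curve, the kernel of
$dJ$ is therefore the tangent line of the curve. By Cramer's rule, a field
in $V$ has at most simple poles, they lie along these curves, and the polar
part is tangent to the curve. A field without poles belongs to $\g$.

Take $a=a_0$. Construct a second automorphism in the same way, with $b=b_0$
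in place of $a$, and compose it on the right with a general M\"obius
transformation $h$. Call the result $J'$, put $t'=t\circ h$, and let
$V_0'\subset V'$ be the corresponding variation spaces. As $h$ is general,
$dt\wedge dt'\ne0$, no curve is contracted by both $J$ and $J'$, the
function $t$ is nonconstant on each curve contracted by $J'$, and $t'$ is
nonconstant on each curve contracted by $J$. We check the hypotheses of
Lemma~\ref{lerank} for $W=V+V'$.

A field $v'\in V'\setminus\g$ has a pole along a curve $\Gamma$ contracted
by $J'$, with polar part tangent to $\Gamma$. So $dt(v')$ has a pole along
$\Gamma$, whereas no element of $dt(V)$ has one. Hence $V'/\g$ injects into
$dt(W)/dt(V)$, and also into $W/V$. Using this and the symmetric statement,
we get from (\ref{eqab})
\begin{gather*}
\dim W\ge4a+4b+14\ge2n,\\
\dim dt(W)\ge4b+13\ge n,\qquad\dim dt'(W)\ge4a+13\ge n .
\end{gather*}

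Let $\omega$ be proportional neither to $dt$ nor to $dt'$. It is injective
on $V_0$ and on $V_0'$. Fix three general fibers of $t'$. A field of $V_0'$
restricts to a regular vector field on each of these rational curves, so
vanishing on all three imposes at most $9$ conditions. Suppose that
$v'\in V_0'$ satisfies them, and that $\omega(v')=\omega(v)$ with
$v\in V_0$. Then $v$ vanishes along the three curves. It has at least three
zeros on a general fiber of $t$, so $v=0$. Thus
$\omega(V_0)\cap\omega(V_0')$ has dimension at most $9$, and
$$
\dim\omega(W)\ge4a+4b-7\ge2n-21\ge n .
$$

By Lemmas~\ref{lerank} and~\ref{lesubm}, the automorphisms $J'J^{-1}$, with
$J$ and $J'$ in the two enlarged families, match an open set of pairs of
$n$-tuples. They have degree at most $d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thsphere}]
Combine Theorem~\ref{ths2} with Propositions~\ref{prexactlow}
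and~\ref{prexactup}.
\end{proof}

\section{Interpolation by Cremona transformations}\label{secremona}

\begin{proof}[Proof of Theorem~\ref{thcremona}]
The lower bound is Proposition~\ref{prstructure}(2) for $\SX_\C=\P^2$ and
$C_0=1$, since $xsy\ge1$.

For the upper bound, put $a=\lfloor n/4\rfloor$, and consider the birational
maps
$$
J(t,z)=\Bigl(t,\ \frac{p_1(t)z+p_2(t)}{p_3(t)z+p_4(t)}\Bigr),
\qquad\deg p_k\le a .
$$
Let $J'$ be of the same form, with the roles of $t$ and $z$ exchanged. These
maps have degree at most $a+2$. At general parameters, the two variation
spaces have dimension $4a+3\ge n$, and they are tangent to two transverse
pencils of lines. The computation in Lemma~\ref{lesubm} shows that
$(R,J,J')\mapsto(J(R),J'(R))$ is dominant. We restrict this map to the open
set where $J$ and $J'$ are local isomorphisms at all $R_i$. It is defined
over $\Q$, so its image contains every generic pair $(P,Q)$. Then $J'J^{-1}$
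sends $P$ to $Q$, and its degree is at most $(a+2)^2=n^2/16+O(n)$.
\end{proof}

\end{document}
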